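\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}

\title[Affine homogeneous spaces and vector bundles]
{Affine Homogeneous Spaces That Are Not Homogeneous Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

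\begin{document}

\begin{abstract}
By a theorem of Snow, an affine homogeneous space $X=G/H$ of a complex linear algebraic group is a bundle $M\times_LY$, where $M$ and $L$ are Levi subgroups of $G$ and $H$ and $Y$ is a smooth contractible affine variety.
(1) We show that $Y$ is an affine space when $\dim Y\le 3$, and that exotic affine spaces occur as $Y$ in every dimension $n\geq 4$.
(2) We construct $X$, with $G$ and $H$ connected, which is not equivariantly biholomorphic to a homogeneous vector bundle.
Both constructions rest on a criterion which presents certain fibrations by affine spaces as quotients of free triangular actions.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the structure of homogeneous spaces $G/H$ of complex linear algebraic groups that are affine varieties. For reductive $G$ these are the quotients by reductive subgroups \cite{Ma}. For general $G$ a model is suggested by the theorem of Mostow \cite{Mo}: a quotient of a connected Lie group by a closed connected subgroup is diffeomorphic, equivariantly for a maximal compact subgroup, to a vector bundle over an orbit of that subgroup. The complex counterpart of such a bundle is the following.

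\begin{defi}\label{hvb}
Let $M$ be a complex reductive group. A homogeneous vector bundle is an $M$-manifold $M\times_{L}E$, where $L\subset M$ is a closed complex subgroup and $E$ is a finite-dimensional holomorphic representation of $L$.
\end{defi}

Snow described Stein quotients of complex Lie groups as bundles over an orbit of a maximal reductive subgroup \cite{Sn1}. In the algebraic case the result is as follows \cite{Sn2}.

\begin{thm}\label{snow}
Let $X=G/H$ be affine. Let $U$ and $R$ be the unipotent radicals of $G$ and $H$, and choose Levi subgroups $M\subset G$ and $L\subset H$ with $L\subset M$.

{\rm (1)} The double coset space $Y=M\backslash G/R$ is an affine variety, and $M\backslash G\simeq U$ is $R$-equivariantly isomorphic to $Y\times R$.

{\rm (2)} With $L$ acting on $Y$ by conjugation, $X$ is $M$-equivariantly isomorphic to $M\times_LY$.
\end{thm}

We call $Y$ the \emph{fiber} of $X$. By (1) its product with some affine space is an affine space. When $R\subset U$ the fiber is an $L$-module and $X$ is a homogeneous vector bundle. In general two questions remain. The first, which is the theme of \cite{Sn2}, is whether $Y$ can be exotic, that is, not isomorphic to an affine space. The second is whether $X$ is always a homogeneous vector bundle, at least holomorphically. To our knowledge both have been open. Winkelmann \cite{Wi} found free triangular, and even affine-linear, actions of unipotent groups on $\C^n$ whose quotient is a manifold other than a Euclidean space, but that quotient is not Stein. We answer both questions.

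\begin{thm}\label{main}
{\rm (1)} If the fiber of an affine homogeneous space has dimension $n\leq 3$, then it is isomorphic to $\C^n$. For every $n\geq 4$ there is an affine homogeneous space $G/H$, with $G$ connected and $H$ unipotent, whose fiber has dimension $n$ and is not isomorphic to $\C^n$.

{\rm (2)} There is an affine homogeneous space $X=G/H$, with $G$ and $H$ connected and with fiber isomorphic to an affine space, which admits no $K$-equivariant biholomorphism onto a homogeneous vector bundle. Here $K$ is a maximal compact subgroup of $M$.
\end{thm}

Thus the theorem of Mostow has no holomorphic analogue for Stein homogeneous spaces. Like that theorem, part (2) is a statement about equivariant maps. We make no claim about $X$ as a complex manifold without a group action.

The exotic fibers in (1) are the recent counterexamples to Zariski cancellation found by OpenAI \cite{OAI} and by Asok, Dubouloz, Wendt and Wittich \cite{ADWW}. From these preprints we use only the fact that the varieties in question are not affine spaces. An isomorphism $Y\times\C\simeq\C^{n+1}$ does not by itself produce a homogeneous space. For that one needs a free \emph{triangular} action with quotient $Y$, and the construction of such an action is our main task.

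Part (2) is independent of \cite{OAI} and \cite{ADWW}. It requires an algebraic action that cannot be linearized holomorphically. The classical non-linearizable actions do not serve this purpose. Those of Schwarz \cite{Sch} and of Masuda and Petrie \cite{MP} come from equivariant vector bundles, which are holomorphically trivial by \cite{HK}, and those of Derksen and Kutzschebauch \cite{DK} are transcendental. As in \cite{DK}, our obstruction lies in the position of the fixed loci of subgroups inside the quotient. We arrange that two such loci give tangent copies of $\C$ whose affine coordinates disagree at second order.

Here is the plan. In Section \ref{tri} we introduce triangular quotients and show how to get rid of stabilizers. In Section \ref{hom} we relate them to homogeneous spaces. Section \ref{cri} contains the main criterion (Theorem \ref{crit}), and part (1) of Theorem \ref{main} is deduced in Section \ref{exo}. The fiber needed for part (2) is constructed in Section \ref{cub}, and the proof of that part is completed in Section \ref{obs}.

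\section{Triangular quotients}\label{tri}

\begin{nota}
All varieties are defined over $\C$. The letter $L$ denotes a reductive group, possibly trivial, and $L$-modules are rational and finite-dimensional. Averaging is performed over a maximal compact subgroup of $L$. It turns a regular (resp. holomorphic) map from an $L$-variety to an $L$-module into an $L$-equivariant regular (resp. holomorphic) map. We use freely that a bijective morphism of smooth varieties is an isomorphism.
\end{nota}

\begin{defi}
A flagged $L$-module is an $L$-module with an ordered decomposition $W=W_1\oplus\dots\oplus W_r$ into submodules. Let $h=(h_1,\dots,h_r):W\to W$ be a polynomial map such that each $h_j$ depends only on the components in $W_1,\dots,W_{j-1}$. Then the vector field $h$ and the automorphism $w\mapsto w+h(w)$ are called triangular. An algebraic action on $W$ is triangular if every group element acts by a triangular automorphism.
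\end{defi}

\begin{nota}\label{Td}
For an integer $d\geq2$ give the linear forms on $W_j$ the weight $d^j$. Let $T_d$ be the group of automorphisms $w\mapsto w+h(w)$ such that $h_j$ has weighted degree less than $d^j$ for all $j$. It acts faithfully and unipotently on the polynomials of weighted degree at most $d^r$, and it is a unipotent algebraic group. Its Lie algebra $\ft_d$ consists of the vector fields $h$ subject to the same bounds. The group $T_d$ is normalized by $L$ and contains all translations. Every triangular automorphism (resp. vector field) of degree less than $d$ belongs to $T_d$ (resp. $\ft_d$).
\end{nota}

\begin{defi}\label{tq}
Let $Y$ be an affine $L$-variety and let $V$ be a unipotent group on which $L$ acts by automorphisms. The group $V\rtimes L$ acts on $V\times Y$ by
$$v'\cdot(v,y)=(v'v,y),\qquad l\cdot(v,y)=(lvl^{-1},ly).$$
We call $Y$ a \emph{triangular quotient} if for some such $V$ there is an $L$-equivariant isomorphism of $V\times Y$ onto a flagged $L$-module under which the action of $V$ becomes triangular.
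\end{defi}

The actions that we shall construct are not free. The next fact repairs this. Its proof uses the theorem of Bass and Haboush \cite{BH}: for every algebraic $L$-vector bundle $\mathcal E$ on an $L$-module $W$ there are $L$-modules $S_0$ and $S$ with $\mathcal E\oplus(W\times S_0)\simeq W\times S$ as $L$-vector bundles.

\begin{prop}\label{free}
Let $W$ be a flagged $L$-module, and let the action of $L$ be extended to an action of $V\rtimes L$, where $V$ is unipotent and acts triangularly. Let $\Phi:W\to Y$ be an $L$-equivariant morphism to an affine $L$-variety, with an $L$-equivariant section $\iota:Y\to W$. Suppose that

{\rm (i)} the fibers of $\Phi$ are the $V$-orbits, and they all have the same dimension;

{\rm (ii)} all stabilizers in $V$ are commutative.

Then $Y$ is a triangular quotient.
\end{prop}

\begin{proof}
Being a retract of $W$, the variety $Y$ is smooth and irreducible. Let $\fv$ be the Lie algebra of $V$. By (i) the isotropy algebras $\fv_{\iota(y)}$ form an $L$-subbundle $\cS$ of $Y\times\fv$. Apply the theorem of Bass and Haboush to $\Phi^*\cS$ and pull back by $\iota$. This gives $\cS\oplus(Y\times S_0)\simeq Y\times S$. Replace $V$ by $V\times S_0$, with $S_0$ acting trivially on $W$. The hypotheses persist, and now $\cS\simeq Y\times S$. So we have linear isomorphisms $\theta_y:S\to\fv_{\iota(y)}$ which depend regularly and $L$-equivariantly on $y$.

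Consider the $V\rtimes L$-equivariant morphism
$$\mu:V\times Y\to W,\qquad \mu(v,y)=v\cdot\iota(y).$$
It is surjective by (i). The image of ${\rm d}\mu$ at $(e,y)$ is the sum of the tangent space of the orbit and of ${\rm d}\iota(T_yY)$. The sum is direct, since ${\rm d}\Phi$ kills the first summand and is injective on the second. By (i) the orbits have dimension $\dim W-\dim Y$. Hence $\mu$ is smooth.

By (ii) the formula
$$a*(v,y)=(v\exp\theta_y(a),\,y),\qquad a\in S,$$
defines a free action of the vector group $S$, which commutes with the action of $V$. Closed subgroups of $V$ are connected, so the $S$-orbits are the fibers of $\mu$. Therefore $\mu$ is a principal $S$-bundle, and it is trivial because $W$ is affine. Thus there is a morphism $\kappa:V\times Y\to S$ with $\kappa(a*p)=\kappa(p)+a$. Since $l\cdot(a*p)=(la)*(l\cdot p)$, averaging preserves this identity, and we may take $\kappa$ to be $L$-equivariant.

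Now $(\mu,\kappa):V\times Y\to W\oplus S$ is an $L$-equivariant isomorphism. An element $v\in V$ commutes with the translations along $S$, so it acts by $(w,a)\mapsto(v\cdot w,\,a+c_v(w))$ with a polynomial map $c_v$. This is triangular when $S$ is taken as the last summand.
\end{proof}

\section{Fibers of affine homogeneous spaces}\label{hom}

An affine-linear action can be turned into a homogeneous space of the group of affine transformations (cf. \cite{Wi}, \cite{Sn2}). For a triangular action we replace the translations by a free nilpotent group.

\begin{prop}\label{real}
Let the $L$-variety $Y$ be a triangular quotient. Then there are a connected linear algebraic group $G$, a Levi subgroup $M\supset L$ of $G$, and a closed subgroup $H\subset G$ with Levi subgroup $L$, such that $G/H$ is $M$-equivariantly isomorphic to $M\times_LY$. The space $G/H$ is affine and its fiber is $Y$.
\end{prop}

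\begin{proof}
Identify $V\times Y$ with a flagged module $W$ as in Definition \ref{tq}, and put $\Gamma=V\rtimes L$. For large $d$ we have $V\subset T_d$, so $\Gamma$ acts on $T_d$ and on $\ft_d$ by conjugation.

Let $\fu$ be the free nilpotent Lie algebra generated by the vector space $\ft_d$, of the same nilpotency class as $\ft_d$, and let $U$ be the corresponding unipotent group. The whole group $GL(\ft_d)$ acts on $U$ by automorphisms. The identity map of $\ft_d$ extends to a surjective homomorphism $\fu\to\ft_d$, which commutes with every automorphism of the Lie algebra $\ft_d$. Hence we get a $\Gamma$-equivariant surjection $\nu:U\to T_d$.

Choose a faithful representation $\Gamma\to GL_k$ and embed $\Gamma$ diagonally in $M=GL(\ft_d)\times GL_k$. Let $M$ act on $U$ through the first factor, and put
$$G=U\rtimes M,\qquad G'=U\rtimes\Gamma\subset G.$$
Since $\nu$ is equivariant, $G'$ acts on $W$ by $(u\gamma)\cdot w=\nu(u)(\gamma\cdot w)$. Already $U$ acts transitively. Let $H\subset G'$ be the stabilizer of $0\in W$. It contains $L$. Therefore $H=R\rtimes L$, where $R$ is the intersection of $H$ with the unipotent group $UV$.

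We now have $Y=\{e\}\times Y\subset W=G'/H\subset G/H$. Consider the morphism
$$M\times_LY\to G/H,\qquad [m,y]\mapsto m\cdot y.$$
It is surjective because $G=MG'$ and $W=V\cdot Y$. Suppose that $m\cdot y=y'$ with $m\in M$ and $y,y'\in Y$. Then $m\in M\cap G'=\Gamma$. Writing $m=vl$ we get $(v,ly)=(e,y')$, so $m\in L$. Hence the morphism is bijective, and it is an isomorphism. The variety $M\times_LY$ is affine since $L$ is reductive. Finally, $M\backslash G=V\backslash UV$ and $UV/R=W$, whence $M\backslash G/R=V\backslash W=Y$.
\end{proof}

We need the converse only without the action of $L$.

\begin{lem}\label{conv}
The fiber of any affine homogeneous space is a triangular quotient for the trivial group.
\end{lem}

\begin{proof}
In the notation of Theorem \ref{snow} the group $N=UR$ is unipotent, and $M\backslash G=(N\cap M)\backslash N$. Choose closed subgroups $N=N_0\supset N_1\supset\dots\supset N_r=N\cap M$, each normal and of codimension one in the preceding one. The map $N_j\backslash N\to N_{j-1}\backslash N$ is a principal $\C_+$-bundle whose structure group commutes with the right action of $N$. By induction its base is affine, so it is trivial. This yields coordinates on $M\backslash G$ in which $N$, and in particular $R$, acts triangularly. It remains to apply Theorem \ref{snow} (1).
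\end{proof}

\section{Main criterion for triangular quotients}\label{cri}

\begin{nota}\label{base}
Let $B$ be an $L$-module and $A=\C[B]$. Let $P\in A$ be a nonconstant semi-invariant, so that $P(lb)=\chi(l)P(b)$ for a character $\chi$ of $L$. For an $L$-module $E$ we write $E(j)$ for $E\otimes\chi^j$.
\end{nota}

\begin{thm}\label{crit}
Let $Y$ be an irreducible affine $L$-variety with an equivariant morphism $\pi:Y\to B$. Let $x:Y\to E_0$ and $y:Y\to E_1$ be equivariant morphisms to $L$-modules of the same dimension $n$. Suppose that

{\rm (A)} $\C[Y]/(P)$ is the polynomial ring over $A/(P)$ in the components of $x$;

{\rm (B)} $\C[Y][1/P]$ is the polynomial ring over $A[1/P]$ in the components of $y$.

Then $Y$ is a triangular quotient.
\end{thm}

\begin{rem}
Without the group, the stable triviality of such fibrations is a case of the theorem of Asanuma \cite{As1}. For the Rees algebras of embedded affine spaces considered in \cite{As2}, a presentation by triangular derivations was given by van den Essen and van Rossum \cite{ER}. The map $\Theta$ below is a second order version of the invariants in their construction.
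\end{rem}

\begin{proof}[Proof of Theorem \ref{crit}]
We construct the data required in Proposition \ref{free}.

\smallskip
\emph{Step 1. Comparison of the two coordinate systems.}
Let $\xi=(\xi_1,\dots,\xi_n)$ be the coordinates on $E_0$. Since $P$ is a nonzero divisor in both $A[\xi]$ and $\C[Y]$, condition (A) implies by induction on $j$ that the substitution $\xi\mapsto x$ gives isomorphisms
\begin{equation}\label{mod}
A[\xi]/(P^j)\simeq\C[Y]/(P^j),\qquad j\geq1.
\end{equation}
Fix a finite set of generators of $\C[Y]$ which includes $x_1,\dots,x_n$. By (B) there is $k\geq0$ such that for each generator $a$ one has $P^ka=g_a(y)$, where $g_a$ is a polynomial with coefficients in $A$. Put $N=k+1$. By \eqref{mod} there are $f\in A[\xi]^n$ and $w\in\C[Y]^n$ with
\begin{equation}\label{approx}
y=f(x)+P^{2N}w.
\end{equation}
After averaging, $f:B\oplus E_0\to E_1$ and $w:Y\to E_1(-2N)$ are equivariant.

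For a generator $a$ choose $\tilde a\in A[\xi]$ with $\tilde a(x)\equiv a \pmod P$, taking $\tilde x_i=\xi_i$. By \eqref{approx} we have $g_a(f(x))\equiv P^k\tilde a(x)\pmod{P^N}$. Hence \eqref{mod} gives
\begin{equation}\label{cong}
g_a(f(\xi))\equiv P^k\tilde a(\xi)\pmod{P^N}\quad\text{in }A[\xi].
\end{equation}
Put $g=(g_{x_1},\dots,g_{x_n})$, so that $g(f(\xi))\equiv P^k\xi\pmod{P^N}$. Denote by a prime the Jacobian matrix, the elements of $A$ being treated as constants. Differentiation yields
\begin{equation}\label{jac}
g'(f)\,f'=P^k\Omega,\qquad \Omega\equiv I\pmod P.
\end{equation}
Put $\omega=\det\Omega$ and $\Lambda=\operatorname{adj}(\Omega)\,g'(f)$. Then $\Lambda f'=P^k\omega I$. This is a nonzero scalar matrix, so also
\begin{equation}\label{inv}
f'\Lambda=P^k\omega I,\qquad \omega\equiv1\pmod P.
\end{equation}

\smallskip
\emph{Step 2. The retraction.}
Consider the flagged module
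$$W=B\oplus E_0\oplus E_0(-N)\oplus E_1(-2N)$$
with coordinates $(b,\xi,\eta,\zeta)$, and the equivariant map
$$\Theta=f(\xi)+P^Nf'(\xi)\eta+P^{2N}\zeta:W\to E_1.$$
By (B) the substitution $y\mapsto\Theta$ defines a homomorphism of $A$-algebras $\Phi^*:\C[Y]\to\C[W][1/P]$. Since $\Theta\equiv f(\xi)\pmod{P^N}$, it follows from \eqref{cong} that for every generator $a$ the function $\Phi^*a=P^{-k}g_a(\Theta)$ is a polynomial congruent to $\tilde a(\xi)$ modulo $P$. So we get an equivariant morphism $\Phi:W\to Y$ over $B$ with
$$y\circ\Phi=\Theta,\qquad x\circ\Phi\equiv\xi\pmod P.$$
By \eqref{approx} the equivariant map $\iota=(\pi,x,0,w)$ satisfies $\Theta\circ\iota=y$. Hence it is a section of $\Phi$.

Where $P(b)\ne0$, a fiber of $\Phi$ is obtained by fixing $b$ and $\Theta$, and $(\xi,\eta)$ are coordinates on it. Where $P(b)=0$, a fiber is obtained by fixing $b$ and $\xi$, and $(\eta,\zeta)$ are coordinates on it. Thus all fibers are isomorphic to $\C^{2n}$.

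\smallskip
\emph{Step 3. The group.}
All vector fields below have zero $B$-component, and we list their components along $\xi,\eta,\zeta$. Let $\fd$ be the space of the fields
$$D_e=\bigl(P^Ne,\ -e,\ -f''(\xi)(e,\eta)\bigr),\qquad e\in E_0,$$
and let
$$\cK=\{(0,\alpha,\beta)\ :\ \alpha,\beta\in A[\xi]^n,\ f'\alpha+P^N\beta=0\}.$$
All these fields are triangular and annihilate $\Theta$. Hence they annihilate $\Phi^*\C[Y]$. Both $\fd$ and $\cK$ are $L$-stable, an element $l\in L$ carrying $D_e$ to $D_{\chi(l)^{-N}le}$. The fields from $\cK$ commute with each other. So do the fields $D_e$, by the symmetry of $f''$ and $f'''$. Furthermore, the field
$$[D_e,(0,\alpha,\beta)]=\bigl(0,\ P^N\alpha'e,\ P^N\beta'e+f''(e,\alpha)\bigr)$$
has components in $A[\xi]^n$ and annihilates $\Theta$, so it belongs to $\cK$.

The space $\cK$ contains the fields
$$K_e=(0,\ P^Ne,\ -f'e),\quad e\in E_0,\qquad\text{and}\qquad \tilde K_e=(0,\ P\Lambda e,\ -\omega e),\quad e\in E_1,$$
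the latter by \eqref{inv}. Choose $d$ so large that $\ft_d$ contains all $D_e$, $K_e$ and $\tilde K_e$, and put $\fk=\cK\cap\ft_d$. Then $\fv=\fd\oplus\fk$ is an $L$-stable subalgebra of $\ft_d$. The unipotent group $V=\exp\fv\subset T_d$ is normalized by $L$ and preserves each fiber of $\Phi$.

\smallskip
\emph{Step 4. Orbits and stabilizers.}
At a point with $P\neq0$ the tangent space of the fiber is spanned by the fields $D_e$ and $K_e$. At a point with $P=0$ it is spanned by the fields $D_e$ and $\tilde K_e$. Thus every $V$-orbit is open in its fiber. The fibers are connected, so they coincide with the orbits.

Suppose that $D_e+(0,\alpha,\beta)\in\fv$ vanishes at some point. If $P\ne0$ at this point, the $\xi$-component shows that $e=0$. If $P=0$, we use the identity $\Omega\alpha=-Pg'(f)\beta$, which follows from \eqref{jac} and the definition of $\cK$. It shows that $\alpha$ vanishes at the point, and then the $\eta$-component gives $e=0$. Hence all isotropy algebras lie in the commutative algebra $\fk$, and Proposition \ref{free} applies.
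\end{proof}

\begin{cor}\label{hyp}
Let $L$ act on $\C^{n+1}$ by diagonal matrices, and let $Y\subset B\times\C^{n+1}$ be the zero set of a semi-invariant polynomial $\varphi$. Suppose that both over $A/(P)$ and over $A[1/P]$ the polynomial $\varphi$ can be completed by $n$ semi-invariants to a system of $n+1$ polynomial coordinates. Then $Y$ is a triangular quotient.
\end{cor}

\begin{proof}
Since $\varphi$ is a nonzero divisor modulo $P$, these two polynomials have no common factor. So $\C[B\times\C^{n+1}]/(\varphi)$ embeds in its localization at $P$, which is a domain. Hence $Y$ is irreducible and this ring is $\C[Y]$. The first system of coordinates gives (A). Multiplying the members of the second one by powers of $P$, we make them regular and get (B).
\end{proof}

\section{Exotic fibers}\label{exo}

\begin{prop}\label{low}
A triangular quotient $Y$ of dimension $n\leq3$ is isomorphic to $\C^n$.
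\end{prop}

\begin{proof}
A variety of dimension at most 2 whose product with an affine space is an affine space is itself an affine space \cite{Fu}, \cite{MS}. So let $n=3$. We forget the action of $L$, split the summands $W_j$ into lines, and choose a presentation $V\times Y=W$ with $\dim W$ minimal.

The group $V$ translates the first coordinate $w_1$ through a homomorphism $c:V\to\C_+$. Assume that $c$ is nontrivial. Let $V'$ be its kernel, and let $\lambda:\C_+\to V$ be a homomorphism with $c\circ\lambda={\rm id}$. Then $(v',y)\mapsto(v'\lambda(-w_1(e,y)),y)$ is a $V'$-equivariant isomorphism of $V'\times Y$ onto the hyperplane $w_1=0$, on which $V'$ acts triangularly. This contradicts minimality.

Thus $w_1$ descends to a smooth surjective morphism $Y\to\C$. The product of any of its fibers with $V$ is a hyperplane in $W$, so all its fibers are isomorphic to $\C^2$. A flat affine family of affine planes over a smooth affine curve has the structure of a vector bundle. This is the combination of \cite{KZ}, \cite{Sa} and \cite{BCW}; see \cite{KR}. Hence $Y\simeq\C^3$.
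\end{proof}

\begin{nota}\label{exn}
Let $L$ be trivial, $B=\C^r$ with coordinates $s_1,\dots,s_r$, and $P=s_1\cdots s_r$. Let $m\geq1$ and let $\alpha$ be a polynomial in one variable with $\alpha(0)\neq0$. In $A[\sigma,u,F,J]$ put
$$x=\sigma^2+u^3+P^2F,\qquad
\varphi=x^{2m}F-\bigl(1+2\sigma x^m\alpha(x)\bigr)J-P^2\alpha(x)^2J^2-Pu.$$
Let $Y\subset B\times\C^4$ be the hypersurface $\varphi=0$. It is known that $Y\not\simeq\C^{r+3}$ in the following cases:

(a) $r=m=1$ and $\alpha=1$ \cite[Theorem 1.1]{OAI};

(b) $r\geq1$, $m\geq3$ and $\alpha(x)=\frac12\bigl(1-x+\sum_{j=2}^{m-1}c_jx^j\bigr)$ with $c_j\in\C$ \cite[Theorem A]{ADWW}.
\end{nota}

\begin{lem}\label{exl}
The variety $Y$ from Notation \ref{exn} is a triangular quotient.
\end{lem}

\begin{proof}
We check the assumptions of Corollary \ref{hyp}. In case (a) the coordinates below are those of \cite{OAI}.

Modulo $P$ the polynomial $\varphi$ is a linear form in $F,J$ over $\C[\sigma,u]$. Its two coefficients $x^{2m}$ and $-(1+2\sigma x^m\alpha(x))$ generate the unit ideal, so it is a coordinate.

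Over $A[1/P]$ we may use the coordinates $x,u,\sigma$ and $j=P^2J$. Choose $a,b\in\C[x]$ with $a\alpha+bx^m=1$, and put
$$z=x^m\sigma+\alpha j,\qquad y=x^m(x-u^3)+a\sigma-bj.$$
Then $x,y,z,u$ are coordinates, and
$$P^2\varphi=x^{2m}(x-u^3)-z^2-j-P^3u=x^my-z^2-az-P^3u.$$
Hence $\varphi,x,y,z$ are coordinates over $A[1/P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The first claim follows from Lemma \ref{conv} and Proposition \ref{low}. For $n\geq4$ take $Y$ as in Notation \ref{exn} (a) or (b), with $r=n-3$. By Lemma \ref{exl} and Proposition \ref{real} it is the fiber of an affine homogeneous space $G/H\simeq M\times Y$ with connected $G$. Since $L$ is trivial, $H$ is unipotent.
\end{proof}

\section{A fibration over the space of binary cubics}\label{cub}

\begin{nota}\label{cov}
From now on $L=SL_2\times\C^*\times\C^*$. Let $B$ be the space of pairs $(\phi,v)$, where
$$\phi=a_0T_1^3+3a_1T_1^2T_2+3a_2T_1T_2^2+a_3T_2^3$$
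is a binary cubic and $v\in\C^2$. The action is $(g,\lambda,\mu)\cdot(\phi,v)=(\lambda\,\phi\circ g^{-1},\,\mu\,gv)$. A function $h$ on an $L$-variety has \emph{bidegree} $(i,j)$ if $h((g,\lambda,\mu)\cdot p)=\lambda^i\mu^jh(p)$.

The algebra $A^{SL_2}$ is the algebra of covariants of the binary cubic. It is classical (see \cite[Chapter 2]{Ol}) that it is generated by the cubic $C$, its Hessian $P$, their Jacobian $Q$ and the discriminant $\Delta$. Their bidegrees are $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$ respectively. We normalize them so that at $v=(1,0)$
$$C=a_0,\qquad P=a_0a_2-a_1^2,\qquad Q=\tfrac12(a_0^2a_3-3a_0a_1a_2+2a_1^3),$$
and so that the syzygy between them reads
\begin{equation}\label{syz}
\Delta C^2=P^3+Q^2.
\end{equation}
\end{nota}

\begin{nota}\label{Ym}
Let $m\geq0$. Let $L$ act on $\C^{m+3}$ so that the coordinates $u$ and $x$ have bidegrees $(-2,-2)$ and $(-3,-5)$, and each of the remaining coordinates $z=(z_0,\dots,z_m)$ has bidegree $(-6,-8)$. The polynomials
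$$q(s)=s-s^2+2s^3-5s^4,\qquad r(s)=-14+14s-20s^2+25s^3$$
satisfy
\begin{equation}\label{qr}
q(s)+q(s)^2=s+s^5r(s).
\end{equation}
On $B\times\C^{m+3}$ put
$$s=Pu,\qquad t=q(s)+PCx,\qquad \psi=x\bigl(1+2q(s)+PCx\bigr)+\Delta CPu^5r(s).$$
The functions $s$ and $t$ are $L$-invariant, while $\psi$ and $Qz_0$ have bidegree $(-3,-5)$. Let
$$Y_m=\{Qz_0=\psi\}\subset B\times\C^{m+3}.$$
From \eqref{syz} and \eqref{qr} we get
\begin{equation}\label{key}
PC\psi=t+t^2-s+Q^2P^2u^5r(s).
\end{equation}
\end{nota}

\begin{prop}\label{Ytri}
The $L$-variety $Y_m$ is a triangular quotient. For large $m$ it is isomorphic to $\C^{m+8}$ as a variety.
\end{prop}

\begin{proof}
We apply Corollary \ref{hyp} to $\varphi=Qz_0-\psi$. Modulo $P$ we have $\varphi\equiv Qz_0-x$, so $\varphi,u,z_0,\dots,z_m$ are coordinates over $A/(P)$.

Now work over $A[1/P]$, and let $\equiv$ stand for congruence modulo $Q$. The function $\rho=\Delta CP^{-4}$ has bidegree $(-3,-5)$, and $\rho PC\equiv1$ by \eqref{syz}. Put
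$$\tilde x=x+\rho\,q(s),\qquad \tilde t=PC\tilde x,\qquad \tilde u=u-P^{-1}(\tilde t+\tilde t^{\,2}).$$
The passage from $(u,x)$ to $(\tilde u,\tilde x)$ is a composition of two elementary automorphisms, and it preserves bidegrees. We have $\tilde t\equiv t$, so \eqref{key} gives $P\tilde u\equiv-PC\psi$. Multiplying by $\rho$ we obtain
$$\psi=-\rho P\tilde u+Qh,$$
where $h\in A[1/P][u,x]$ has bidegree $(-6,-8)$. Put $\tilde z=z_0-h$. Then
$$\varphi=Q\tilde z+\Delta CP^{-3}\tilde u.$$
The function $\tilde y=C\tilde z+QP^{-3}\tilde u$ has bidegree $(-5,-5)$. By \eqref{syz} the linear substitution $(\tilde z,\tilde u)\mapsto(\varphi,\tilde y)$ has determinant $-1$. Hence $\varphi,\tilde x,\tilde y,z_1,\dots,z_m$ are semi-invariant coordinates over $A[1/P]$. This proves the first claim.

In particular $Y_0\times V$ is an affine space for some unipotent group $V$. Since $Y_m=Y_0\times\C^m$, the second claim holds for $m\geq\dim V$.
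\end{proof}

\section{The holomorphic obstruction}\label{obs}

We keep the notation of Section \ref{cub} and write $Y=Y_m$. Points of $B\times\C^{m+3}$ are written as $(b,u,x,z)$. The origin $0$ lies in $Y$, and the tangent space $T_0Y$ is the submodule
$$E=\{x=0\}\subset B\times\C^{m+3}.$$

\begin{nota}\label{curves}
Put $\epsilon=\sqrt{-1}$. Let $L_1\subset L$ be the finite group generated by $(\diag(\epsilon,-\epsilon),-\epsilon,-\epsilon)$, and let
$$L_2=\{(\diag(\lambda,\lambda^{-1}),\lambda,\lambda^{-1})\ :\ \lambda\in\C^*\}.$$
A function of bidegree $(i,j)$ is multiplied by $(-\epsilon)^{i+j}$ under the generator of $L_1$, and by $\lambda^{i-j}$ under $L_2$. Thus $L_1$ fixes $u$ and $x$ and changes the signs of $Q$ and $z$. The group $L_2$ fixes $u$ and scales $C$, $x$ and $z$ nontrivially. Consider the points
$$b_1=\bigl(T_1^3+3T_1T_2^2,\,(1,0)\bigr),\qquad b_2=\bigl(3\epsilon\,T_1^2T_2,\,(1,0)\bigr)$$
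of $B$. The point $b_i$ is fixed by $L_i$, and $(C,P,Q)$ equals $(1,1,0)$ at $b_1$ and $(0,1,-\epsilon)$ at $b_2$. For $\tau\in\C$ put
$$\gamma_1(\tau)=\bigl(b_1,\ \tau+\tau^2,\ \tau-q(\tau+\tau^2),\ 0\bigr),\qquad \gamma_2(\tau)=(b_2,\tau,0,0).$$
\end{nota}

\begin{lem}\label{sep}
The curve $\gamma_i$ lies in the connected component of $0$ in the fixed locus $Y^{L_i}$. Moreover $t(\gamma_1(\tau))=\tau$ and $s(\gamma_2(\tau))=\tau$. In particular $L$-invariant functions separate the points of each of these curves.
\end{lem}

\begin{proof}
The two identities follow from the definitions. On $\gamma_1$ we have $s=\tau+\tau^2$ and $Q=0$, so $\psi=0$ by \eqref{key}. On $\gamma_2$ we have $x=C=0$, so again $\psi=0$. Hence $\gamma_i$ lies in $Y$, and it is fixed by $L_i$. The line $\{(\lambda b_i,0,0,0):\lambda\in\C\}$ lies in $Y^{L_i}$ and joins $\gamma_i(0)$ to the origin.
\end{proof}

\begin{lem}\label{jet}
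{\rm (1)} Two points of $E^{L_i}$ with the same value of $s$ are not separated by any $L$-invariant holomorphic function on $E$.

{\rm (2)} Every $L$-invariant holomorphic function $h$ on $Y$ satisfies
$$h(\gamma_1(\tau))=h(\gamma_2(\tau+\tau^2))+O(\tau^3),\qquad\tau\to0.$$
\end{lem}

\begin{proof}
By Cartan's extension theorem and averaging, an invariant holomorphic function on $E$ or on $Y$ extends to an invariant entire function $h$ on $B\times\C^{m+3}$. Write
$$h(b,u,0,0)=\sum_{k\geq0}h_k(b)u^k.$$
The entire function $h_k$ has bidegree $(2k,2k)$, so it is a polynomial in $C,P,Q,\Delta$. In a monomial of this bidegree the exponent of $C$ is twice that of $\Delta$, and the exponent of $Q$ is even. Eliminating $\Delta C^2$ by means of \eqref{syz}, we get
\begin{equation}\label{hk}
h_k=\sum_{0\leq3j\leq k}c_{kj}P^{k-3j}Q^{2j},\qquad c_{kj}\in\C.
\end{equation}

On $E^{L_1}$ we have $x=z=0$ and $Q=0$. On $E^{L_2}$ we have $x=z=0$ and $C=0$, whence $Q^2=-P^3$. In both cases \eqref{hk} shows that $h$ restricts to a power series in $s=Pu$. This proves (1).

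By \eqref{qr} the polynomial $q$ inverts $\tau\mapsto\tau+\tau^2$ up to order four. So the $x$-coordinate of $\gamma_1(\tau)$ is $O(\tau^5)$, and
$$h(\gamma_1(\tau))-h(\gamma_2(\tau+\tau^2))=\sum_{k\geq0}\bigl(h_k(b_1)-h_k(b_2)\bigr)(\tau+\tau^2)^k+O(\tau^5).$$
For $k\leq2$ formula \eqref{hk} reads $h_k=c_{k0}P^k$, and $P(b_1)=P(b_2)$. This proves (2).
\end{proof}

\begin{thm}\label{nonlin}
Let $M$ be a connected reductive group which contains $L$ as an algebraic subgroup, and let $K\subset M$ be a maximal compact subgroup. Then $X=M\times_LY$ admits no $K$-equivariant biholomorphism onto a homogeneous vector bundle.
\end{thm}

\begin{proof}
Assume that $\Psi:X\to X'=M\times_{L'}E'$ is such a biholomorphism. Since $M$ is the complexification of $K$, the map $\Psi$ is $M$-equivariant. We regard $Y$ as the fiber of $X\to M/L$ over the base point.

First we identify $X'$. Replacing $L'$ by a conjugate, we may suppose that $\Psi(0)$ lies over the base point of $M/L'$. Then $L\subset L'$. On the other hand $L'$ fixes a point of $X'$, hence a point of $X$, hence a point of $M/L$. So $L'$ is contained in a conjugate of the connected group $L$, and therefore $L'=L$. The $L$-modules
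$$T_0X\simeq\fm/\fl\oplus E\qquad\text{and}\qquad T_{\Psi(0)}X'\simeq\fm/\fl\oplus E'$$
are isomorphic, where $\fm$ and $\fl$ are the Lie algebras of $M$ and $L$. By complete reducibility we may suppose that $X'=M\times_LE$.

Next we claim that
\begin{equation}\label{orb}
\Psi(\gamma_i(\C))\subset M\cdot E^{L_i},\qquad i=1,2.
\end{equation}
Let $Z_i$ be the identity component of the centralizer of $L_i$ in $M$. Since $L_i$ is reductive, $(M/L)^{L_i}$ is a manifold whose tangent space at any point is the image of $\fm^{L_i}$, the Lie algebra of $Z_i$. Hence its connected components are $Z_i$-orbits. By Lemma \ref{sep} the point $\Psi(\gamma_i(\tau))$ projects into the component that contains the base point. So an element of $Z_i$ moves it into the fiber $E$, and it remains fixed by $L_i$. This proves \eqref{orb}.

The $M$-invariant holomorphic functions on $X$ (resp. $X'$) correspond by restriction to the $L$-invariant holomorphic functions on $Y$ (resp. $E$). Let $\hat s$ be the function on $X'$ that corresponds to $s|_E$, and put $h=\hat s\circ\Psi|_Y$. Suppose that $h(\gamma_i(\tau))=h(\gamma_i(\tau'))$. By \eqref{orb} and Lemma \ref{jet} (1), no $M$-invariant holomorphic function on $X'$ separates $\Psi(\gamma_i(\tau))$ from $\Psi(\gamma_i(\tau'))$. Hence no $L$-invariant holomorphic function on $Y$ separates $\gamma_i(\tau)$ from $\gamma_i(\tau')$, and $\tau=\tau'$ by Lemma \ref{sep}.

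Thus $h\circ\gamma_i$ is an injective entire function, that is, $h(\gamma_i(\tau))=\alpha_i\tau+\beta_i$ with $\alpha_i\neq0$. Lemma \ref{jet} (2) now gives
$$\alpha_1\tau+\beta_1=\alpha_2(\tau+\tau^2)+\beta_2+O(\tau^3).$$
The coefficient of $\tau^2$ shows that $\alpha_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Proposition \ref{Ytri} we can choose $m$ so that the triangular quotient $Y_m$ is isomorphic to an affine space. Proposition \ref{real} provides an affine homogeneous space $X=G/H\simeq M\times_LY_m$ with connected $G$ and with fiber $Y_m$. The group $H$ is connected because its Levi subgroup $L$ is. By Theorem \ref{nonlin} the space $X$ has the required property.
\end{proof}

\begin{thebibliography}{ADWW}

\bibitem[As1]{As1} T.~Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. \textbf{87} (1987), 101--127.

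\bibitem[As2]{As2} T.~Asanuma, \emph{Non-linearizable algebraic $k^*$-actions on affine spaces}, Invent. Math. \textbf{138} (1999), 281--306.

\bibitem[ADWW]{ADWW} A.~Asok, A.~Dubouloz, M.~Wendt, T.~Wittich, \emph{On biregular cancellation: reconsidering the theorem economy}, preprint (2026), arXiv:2612.13509.

\bibitem[BCW]{BCW} H.~Bass, E.~H.~Connell, D.~L.~Wright, \emph{Locally polynomial algebras are symmetric algebras}, Invent. Math. \textbf{38} (1977), 279--299.

\bibitem[BH]{BH} H.~Bass, W.~Haboush, \emph{Some equivariant $K$-theory of affine algebraic group actions}, Comm. Algebra \textbf{15} (1987), 181--217.

\bibitem[DK]{DK} H.~Derksen, F.~Kutzschebauch, \emph{Nonlinearizable holomorphic group actions}, Math. Ann. \textbf{311} (1998), 41--53.

\bibitem[ER]{ER} A.~van den Essen, P.~van Rossum, \emph{Triangular derivations related to problems on affine $n$-space}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1311--1322.

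\bibitem[Fu]{Fu} T.~Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 106--110.

\bibitem[HK]{HK} P.~Heinzner, F.~Kutzschebauch, \emph{An equivariant version of Grauert's Oka principle}, Invent. Math. \textbf{119} (1995), 317--346.

\bibitem[KZ]{KZ} S.~Kaliman, M.~Zaidenberg, \emph{Families of affine planes: the existence of a cylinder}, Michigan Math. J. \textbf{49} (2001), 353--367.

\bibitem[KR]{KR} H.~Kraft, P.~Russell, \emph{Families of group actions, generic isotriviality, and linearization}, Transform. Groups \textbf{19} (2014), 779--792.

\bibitem[MP]{MP} M.~Masuda, T.~Petrie, \emph{Stably trivial equivariant algebraic vector bundles}, J. Amer. Math. Soc. \textbf{8} (1995), 687--714.

\bibitem[Ma]{Ma} Y.~Matsushima, \emph{Espaces homog\`enes de Stein des groupes de Lie complexes}, Nagoya Math. J. \textbf{16} (1960), 205--218.

\bibitem[MS]{MS} M.~Miyanishi, T.~Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. \textbf{20} (1980), 11--42.

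\bibitem[Mo]{Mo} G.~D.~Mostow, \emph{Covariant fiberings of Klein spaces, II}, Amer. J. Math. \textbf{84} (1962), 466--474.

\bibitem[Ol]{Ol} P.~J.~Olver, \emph{Classical invariant theory}, London Math. Soc. Student Texts \textbf{44}, Cambridge University Press, 1999.

\bibitem[OAI]{OAI} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[Sa]{Sa} A.~Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. \textbf{74} (1983), 159--168.

\bibitem[Sch]{Sch} G.~W.~Schwarz, \emph{Exotic algebraic group actions}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 89--94.

\bibitem[Sn1]{Sn1} D.~M.~Snow, \emph{Stein quotients of connected complex Lie groups}, Manuscripta Math. \textbf{50} (1985), 185--214.

\bibitem[Sn2]{Sn2} D.~M.~Snow, \emph{The role of exotic affine spaces in the classification of homogeneous affine varieties}, in: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. \textbf{132}, Springer, Berlin, 2004, 169--175.

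\bibitem[Wi]{Wi} J.~Winkelmann, \emph{On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds}, Math. Ann. \textbf{286} (1990), 593--612.

\end{thebibliography}

\end{document}
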